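\documentclass{ws-procs961x669}
\begin{document}

\title{The ultimate accuracy of Time kept by a finite quantum clock}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how well an autonomous quantum clock with $d$ levels can realize proper Time. Its accuracy $R$ is the squared mean of the waiting time for a tick divided by the variance. We prove that $R\le(2d-1)^2$ for every $d$ and every Markovian dynamics, and we construct clocks with $R\ge(2d-O(\ln^2d))^2$. The optimum is therefore asymptotic to $4d^2$; the best previous upper bound was asymptotic to $2\pi e\,d^2$. We also show that the quadratic law fails for the long-run accuracy. With correlated ticks, a clock with $d$ levels can produce of the order of $d^4/\ln^6d$ ticks before it is off by one.
\end{abstract}

\keywords{Time in Physics; proper Time; quantum clocks; fundamental limits}

\bodymatter

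\section{Introduction}

A theory may define a quantity exactly and still leave open how well nature can display it. General Relativity assigns a proper Time to every worldline, but this Time has to be read from a piece of matter, which obeys Quantum Mechanics and has limited resources. It is then natural to ask where the agreement between the two ends.

The question appears in Faraji's summary of the session \textit{Time and Philosophy in Physics} \cite{Faraji}. The summary contains no theorem, but it reports from L\"ammerzahl's talk that the standard clock of General Relativity and the quantum clock are compatible to high precision, apart from effects such as those of strong curvature \cite{Parker}. Here we determine the precision that a finite quantum clock can reach at all. This limit is present even in flat spacetime, and it is set by the number $d$ of levels.

Let $R_d$ be the supremum of the accuracy $R$, defined below, over all clocks with $d$ levels. Classical clocks have $R\le d$ \cite{AS,Woods}. Woods \textit{et al.} \cite{Woods} constructed quantum clocks with $R\gtrsim d^{2-\eta}$ for every $\eta>0$, and Yang and Renner \cite{YR} proved $R_d\le(2\pi e+o(1))d^2$, where $2\pi e\approx17.08$. Numerical optimizations are given in Refs.~\refcite{Dost} and \refcite{Olamaei}, the second of which notes that the optimal process is unknown. In probability theory, Battagliola and Peralta \cite{BP} recently constructed concentrated densities which, through Lemma~\ref{lem:real} below, give $R_d\ge(4-o(1))d^2$.

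We close this gap by proving
\begin{equation}\label{eq:main}
2d-O(\ln^2d)\;\le\;\sqrt{R_d}\;\le\;2d-1 .
\end{equation}
The upper bound is our main result. The lower bound adds a polylogarithmic remainder to the leading term that follows from Ref.~\refcite{BP}. We then show that the accuracy accumulated over many ticks can grow almost as $d^4$.

\section{Proper Time and the Time of a quantum clock}

The model in this section is that of Refs.~\refcite{Woods} and \refcite{Axioms}.

Let $t$ be the proper Time along the worldline of the clock, and set $\hbar=1$. A clock consists of a state $\rho_0$ on a Hilbert space of dimension $d$ and a generator
\begin{equation}\label{eq:lindblad}
\mathcal L\rho=-i[H,\rho]+\sum_j\mathcal D[L_j]\rho+\sum_j\mathcal D[J_j]\rho ,
\qquad
\mathcal D[A]\rho=A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\}.
\end{equation}
The jumps $J_j$ are the ticks, and the jumps $L_j$ are not recorded. The generator does not depend on $t$, since otherwise the clock would be driven by another clock. The operators are arbitrary, so they may include any shifts of levels and rates caused by stationary surroundings.

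Before the first tick, the unnormalized state is $\rho_t=e^{t\mathcal L_0}\rho_0$, where $\mathcal L_0\rho=\mathcal L\rho-\sum_jJ_j\rho J_j^\dagger$. The time $T$ of the first tick has survival function $S(t)=\mathrm{tr}\,\rho_t$ and density $w=-S'$. We assume that the clock ticks with certainty, that is, $S(t)\to0$. The decay is then exponential, because the dimension is finite. The accuracy is
\[
R=\mu^2/\sigma^2,\qquad \mu=\mathbb E\,T,\qquad \sigma^2=\mathrm{Var}\,T .
\]

If $N_t$ is the number of ticks up to time $t$, the long-run accuracy is the inverse Fano factor \cite{Silva}
\[
R_\infty=\lim_{t\to\infty}\frac{\mathbb E\,N_t}{\mathrm{Var}\,N_t}.
\]
It measures how many ticks occur before the uncertainty of the count reaches one. A \textit{reset clock} returns to $\rho_0$ at every tick. Its intervals are independent, and renewal theory gives $R_\infty=R$.

\section{The operator of remaining Time and the limit on accuracy}

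The classical bound of Aldous and Shepp \cite{AS} rests on the mean remaining time as a function of the state, and we use its operator analogue.

This operator has at most $d$ eigenvalues, while its expectation decreases continuously from $\mu$ to $0$. The expectation must therefore pass through the middle of every gap in this part of the spectrum, and there the variance cannot be small.

\begin{theorem}\label{thm:upper}
Every clock with $d$ levels satisfies $R\le(2d-1)^2$.
\end{theorem}

\begin{proof}
\textit{Step 1: the operator.} Let $V$ be the support of $\bar\rho=\int_0^\infty\rho_t\,dt$. Every $\rho_t$ is supported in $V$. A positive operator $A$ supported in $V$ satisfies $A\le c\bar\rho$ for some $c$, so
\[
0\le e^{t\mathcal L_0}A\le c\int_t^\infty\rho_s\,ds .
\]
Hence the evolution preserves the operators on $V$, and all of them decay exponentially. Restricting to $V$ can only lower the dimension, so we may assume that $V$ is the whole space.

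Define $E(s)$ by $\mathrm{tr}[E(s)A]=-\frac{d}{ds}\mathrm{tr}[e^{s\mathcal L_0}A]$ for all $A$. Then $E(s)\ge0$, $\int_0^\infty E(s)\,ds=1$ and $\mathrm{tr}[E(s)\rho_t]=w(t+s)$. Put
\[
X=\int_0^\infty sE(s)\,ds,\qquad X_2=\int_0^\infty s^2E(s)\,ds .
\]
We have $X_2-X^2=\int_0^\infty(s-X)E(s)(s-X)\,ds\ge0$, and
\[
\mathrm{tr}[X\rho_t]=\mathbb E(T-t)_+=:\mu(t),\qquad
\mathrm{tr}[X_2\rho_t]=\mathbb E(T-t)_+^2 .
\]
Let $0<x_1\le\dots\le x_d$ be the eigenvalues of $X$. Since $\mu=\mathrm{tr}[X\rho_0]$, we have $x_1\le\mu\le x_d$.

\textit{Step 2: the gaps.} Let $\xi_t$ be the random variable that equals $x_j$ with the weight of $\rho_t$ on the $j$th eigenvector, and equals $0$ with the remaining probability $1-S(t)$. Its mean is $\mu(t)$, and
\begin{equation}\label{eq:var}
\mathrm{Var}\,\xi_t=\mathrm{tr}[X^2\rho_t]-\mu(t)^2\le\mathrm{Var}\,(T-t)_+\le\sigma^2 .
\end{equation}
The last step holds because a $1$-Lipschitz function cannot increase a variance.

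Put $y_j=\min(x_j,\mu)$, so that $y_1=x_1$ and $y_d=\mu$. If $y_j<y_{j+1}$, then $\xi_t$ takes no value in the open interval $(y_j,y_{j+1})$. The function $\mu(t)$ is continuous, starts at $\mu$ and tends to $0$, so at some $t$ it equals the midpoint of this interval. At that $t$ we have $|\xi_t-\mu(t)|\ge(y_{j+1}-y_j)/2$ surely. Thus \eqref{eq:var} gives
\begin{equation}\label{eq:gap}
y_{j+1}-y_j\le2\sigma\qquad(1\le j<d).
\end{equation}

\textit{Step 3: the lowest eigenvalue.} We use a known identity for the mean residual life \cite{HW}. The map $e^{t\mathcal L_0}$ is invertible and positive, so $S(t)>0$. Moreover $x_1\le\mu(t)/S(t)\le x_d$. Since $\mu'(t)=-S(t)$,
\[
\frac{d}{dt}\frac{\mu(t)^2}{S(t)}=-2\mu(t)+w(t)\frac{\mu(t)^2}{S(t)^2}.
\]
Integrating over $[0,\infty)$ and using $2\int_0^\infty\mu(t)\,dt=\mathbb E\,T^2$, we obtain
\[
\sigma^2=\int_0^\infty w(t)\frac{\mu(t)^2}{S(t)^2}\,dt\ge x_1^2 .
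\]
Together with \eqref{eq:gap}, this gives $\mu=y_1+\sum_{j<d}(y_{j+1}-y_j)\le(2d-1)\sigma$.
\end{proof}

Equality holds for $d=1$. The theorem also applies to each later interval between two ticks, because such an interval is a first waiting time for the averaged state after the preceding tick.

The argument extends to the discrete-time counters of Ref.~\refcite{Olamaei}, where $T$ is an integer and $e^{t\mathcal L_0}$ is replaced by powers of a no-tick map. Step 1 and \eqref{eq:var} hold with sums in place of integrals. Some interval $(\alpha,\beta)\subset[0,\mu]$ of length at least $\mu/d$ contains no eigenvalue of $X$. Now $\mu(t)$ falls by at most $1$ per step, so it comes within $1/2$ of the midpoint. From $\mathbb E(\xi_t-\alpha)(\xi_t-\beta)\ge0$ we then get
\[
\sigma^2\ge(\mu(t)-\alpha)(\beta-\mu(t))\ge\frac14\Big(\frac{\mu^2}{d^2}-1\Big).
\]
This is a quantum counterpart of the classical bound $\sigma^2\ge\mu^2/d-\mu$ proved in that reference.

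\section{Keeping Time at the limit}

This section uses the sine-shaped spectrum known from optimal stopwatches \cite{BDM}, which is also the starting point of Ref.~\refcite{BP}.

We first turn a sum of exponentials into a clock. This is the standard realization by the backward shift.

\begin{lemma}\label{lem:real}
Let $f(t)=\sum_{j=1}^dc_je^{-\lambda_jt}$, with $\mathrm{Re}\,\lambda_j>0$ and $\int_0^\infty|f|^2dt=1$. There is a reset clock with $d$ levels, a pure initial state and a single jump operator, for which $w=|f|^2$.
\end{lemma}

\begin{proof}
On the span of the functions $e^{-\lambda_jt}$ in $L^2(0,\infty)$, define $Gu=u'$ and $Ju=u(0)f$. Integration by parts gives $G+G^\dagger=-J^\dagger J$. Hence $G=-iH-\frac12J^\dagger J$ with the Hermitian operator $H=\frac i2(G-G^\dagger)$. Starting from $f$, the state before the tick is $e^{tG}f=f(\cdot+t)$, and $w(t)=\|Je^{tG}f\|^2=|f(t)|^2$. If the span has dimension below $d$, we add unused levels.
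\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for all large $d$, some reset clock with $d$ levels and a single jump operator has $\sqrt R\ge2d-C\ln^2d$.
\end{theorem}

\begin{proof}
Let $n$ be a large integer, and put
\[
a=\frac\pi n,\qquad r=\frac1{n^2},\qquad \gamma=\frac{\ln n}\pi,\qquad t_0=2\pi-2a,\qquad x=t-t_0 .
\]
Note that $e^{-2\pi\gamma}=r$. We use the norm $\|u\|_*^2=\int_0^\infty(1+t)^2|u(t)|^2dt$.

\textit{Step 1: the target.} Define
\[
F(x)=\int_{-n/2}^{n/2}\cos(a\omega)e^{i\omega x}\,d\omega
=\cos\frac{nx}2\Big(\frac1{x+a}-\frac1{x-a}\Big).
\]
Since $\cos(a\omega)$ vanishes at both ends of the integration range, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_{\mathbb R}|F|^2dx=\pi n,\qquad\int_{\mathbb R}x^2|F|^2dx=\pi n\,a^2 .
\end{equation}
We shall approximate $F(t-t_0)$ on $t\ge0$ by $n+O(\ln^2n)$ decaying exponentials.

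\textit{Step 2: an exact decomposition.} For $y>-2\pi$ with $y\notin2\pi\mathbb Z$,
\begin{equation}\label{eq:identity}
\sum_{j\ge0}\frac{(-r)^j}{y-2\pi j}
=\frac{e^{-\gamma y}}{2\sin(y/2)}+\int_0^\infty\frac{e^{-sy}\,ds}{1+re^{2\pi s}} .
\end{equation}
To see this, take first $-2\pi<y<0$. The substitution $u=re^{2\pi s}$ and Euler's beta integral show that the integral over all real $s$ equals $-e^{-\gamma y}/(2\sin(y/2))$. The integral over $s<0$ equals $\sum_{j\ge0}(-r)^j/(2\pi j-y)$, by the geometric series. Subtraction gives \eqref{eq:identity}, and analytic continuation extends it to $\mathrm{Re}\,y>-2\pi$.

For $t\ge0$ we have $x\pm a>-2\pi$. Take \eqref{eq:identity} at $y=x+a$, subtract it at $y=x-a$, and multiply by $\cos(nx/2)=\pm\sin(n(x\pm a)/2)$. The result is
\begin{equation}\label{eq:decomp}
\sum_{j\ge0}(-1)^{(n+1)j}r^jF(x-2\pi j)=A(t)-\cos\frac{nx}2\int_0^\infty e^{-st}v(s)\,ds ,
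\end{equation}
where
\[
A(t)=\sum_\pm e^{-\gamma(x\pm a)}\frac{\sin(n(x\pm a)/2)}{2\sin((x\pm a)/2)},
\qquad
v(s)=\frac{e^{-as}-e^{-3as}}{r+e^{-2\pi s}} .
\]
The function $A$ is a combination of the $n$ exponentials $e^{-\gamma t+i(j-(n-1)/2)t}$, $0\le j<n$. By \eqref{eq:planch}, the terms with $j\ge1$ on the left of \eqref{eq:decomp} have total norm
\[
O\Big(\sum_{j\ge1}j\,r^j\sqrt n\Big)=O(n^{-3/2}).
\]

\textit{Step 3: quadrature.} We discretize the integral by Gauss rules on dyadic intervals, a standard device for exponential sums \cite{Jiang}. We have
\[
0<v(s)\le2\pi n\,se^{-as},\qquad\int_0^\infty v\,ds\le n^3,\qquad\|e^{-st}\|_*\le s^{-1/2}+s^{-3/2}.
\]
Therefore the ranges $s<n^{-6}$ and $s>n^2$ contribute $O(n^{-2})$ to the norm.

Cover $[n^{-6},n^2]$ by $\lceil8\log_2n\rceil$ consecutive intervals $[\kappa,2\kappa]$, starting at $n^{-6}$. On each, use the Gauss rule with $L$ nodes for the measure $v(s)\,ds$. Its weights are positive, its nodes lie in the interval, and it is exact up to degree $2L-1$. On $[\kappa,2\kappa]$, the function $s\mapsto e^{-st}$ differs from its Taylor polynomial of that degree about $3\kappa/2$ by at most
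\[
\frac{(\kappa t/2)^{2L}}{(2L)!}e^{-\kappa t}\le\Big(\frac49\Big)^Le^{-\kappa t/4}.
\]
Here we used $z^{2L}/(2L)!\le e^z$ with $z=3\kappa t/4$. The total quadrature error is thus at most $2n^3(4/9)^L\exp(-t/(4n^6))$, whose norm is $O(n^{12}(4/9)^L)$. For $L=\lceil18\ln n\rceil$ this is $O(n^{-2})$.

Let $f$ be the right side of \eqref{eq:decomp} with the integral replaced by this quadrature. It is a sum of at most $n+2M(n)$ decaying exponentials, where $M(n)=\lceil8\log_2n\rceil\lceil18\ln n\rceil$. It satisfies
\[
\|f-F(\cdot-t_0)\|_*=O(n^{-3/2}).
\]

\textit{Step 4: the moments.} By \eqref{eq:planch} and Chebyshev's inequality, the range $t<0$ carries a fraction at most $a^2/t_0^2$ of $\int|F|^2$. Hence, in $L^2(0,\infty)$,
\[
\|f\|\ge\sqrt{\pi n}\,\big(1-O(n^{-2})\big),\qquad
\|(t-t_0)f\|\le a\sqrt{\pi n}\,\big(1+O(n^{-1})\big).
\]
Apply Lemma~\ref{lem:real} to $f/\|f\|$. The resulting clock has $(\mathbb E(T-t_0)^2)^{1/2}\le\pi/n+O(n^{-2})$. It follows that $\sigma\le\pi/n+O(n^{-2})$ and $\mu\ge2\pi-O(n^{-1})$, so $\mu/\sigma\ge2n-O(1)$. Finally, choose $n=d-2M(d)$.
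\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} prove \eqref{eq:main}. In particular, unrecorded jumps and additional decay channels give no advantage at leading order.

Theorem~\ref{thm:upper} also supplies the converse to the asymptotic result of Ref.~\refcite{BP}. Let $v_L^{\mathrm H}$ be the infimum of $\sigma^2/\mu^2$ over densities $e^{-\beta t}P(t)$, where $\beta>0$ and $P\ge0$ is a trigonometric polynomial of degree at most $L$. It is shown there that $\limsup_L(2L+1)^2v_L^{\mathrm H}\le1$. By the Fej\'er--Riesz theorem, each such density has the form of Lemma~\ref{lem:real} with $d=L+1$. Hence $(2L+1)^2v_L^{\mathrm H}\ge1$ for every $L$, and the limit is exactly $1$.

\section{The passage of Time and correlated ticks}

The closest earlier works here are the Heisenberg limit for laser coherence of Baker \textit{et al.} \cite{Baker}, where a fourth power of the size also appears, and the study of correlated ticks by Meier \textit{et al.} \cite{Meier}.

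Theorem~\ref{thm:upper} bounds $R_\infty$ for reset clocks. However, a general clock can remember its phase across a tick, so that the errors of successive intervals cancel. This changes the exponent.

\begin{theorem}\label{thm:long}
There is a constant $c>0$ such that, for all large $d$, some clock with $d$ levels has $R_\infty\ge c\,d^4/\ln^6d$.
\end{theorem}

The clock is a rotor that is read gently twice per turn. These readings broaden its energy distribution. After about $d^2$ ticks, up to logarithms, the distribution must be recentered, and this costs a phase variance of order $d^{-2}$. The proof makes these estimates precise.

\begin{proof}
It suffices to take $d=2m+1$, since we can add an unused level. Below, $m$ is large and $C$ denotes absolute constants. Put
\[
k=\lceil80\ln m\rceil,\qquad p=64k^6/m^2,\qquad q=m^{-4}.
\]

\textit{Step 1: the clock.} On $L^2$ of the circle, let $\hat n=-i\partial_\theta$, and let $P$ project onto $|\hat n|\le m$. The Hilbert space of the clock is the range of $P$. The Hamiltonian $H=\hat n$ advances the angle at unit speed. The tick operator is
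\[
J=PJ_\infty P,\qquad J_\infty=e^{i\pi\hat n}\,b(\theta),\qquad b(\theta)=k\cos^{2k}(\theta/2).
\]
The function $b$ is an even trigonometric polynomial of degree $k$. Its Fourier coefficients $b_j$ are nonnegative and sum to $k$. The factor $e^{i\pi\hat n}$ turns the angle back by $\pi$.

Let $\ell=\lfloor m/40\rfloor$, and let $\varphi$ be the normalized multiple of $(\sin(\ell\theta/2)/\sin(\theta/2))^{40}$. Its degree is at most $m/2$, and $|\varphi(\theta)|^2\le Cm(1+m|\theta|)^{-80}$ on $[-\pi,\pi]$. A random variable $\delta$ with density $|\varphi|^2$ on this interval therefore satisfies
\begin{equation}\label{eq:kick}
\mathbb E\,\delta=0,\qquad\mathbb E\,\delta^2\le Cm^{-2},\qquad\Pr(|\delta|>m^{-1/2})\le Cm^{-39}.
\end{equation}
With $\varphi_\theta=\varphi(\cdot-\theta)$, define the \textit{refresh} channel
\[
\mathcal E(\rho)=\int_{-\pi}^{\pi}\rho(\theta,\theta)\,|\varphi_\theta\rangle\langle\varphi_\theta|\,d\theta .
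\]
It measures the angle and prepares a new packet there. The initial state is $\rho_0=|\varphi_{-\pi/2}\rangle\langle\varphi_{-\pi/2}|$, and the generator is
\[
\mathcal L\rho=-i[\hat n,\rho]+\mathcal D[J]\rho+p\,(\mathcal E(\rho)-\rho)+q\,(\rho_0\,\mathrm{tr}\,\rho-\rho).
\]
This has the form \eqref{eq:lindblad}, and only $J$ is counted. The last term restarts the clock at the times of a Poisson process. We omit it until Step 5. The \textit{untruncated model} is the same dynamics on the whole of $L^2$, with $J_\infty$ in place of $J$.

\textit{Step 2: the energy stays away from the cutoff.} In the untruncated model, the state at time $t$ is a mixture of states $\rho_u$. Each is obtained from some $\varphi_\theta$ by evolving for a time $u$ under $-i[\hat n,\cdot]+\mathcal D[J_\infty]$. The age $u$ is the minimum of $t$ and an exponential variable of rate $p$, so $\mathbb E\,e^{pu/2}\le2$.

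Let $\Lambda=e^{y\hat n}$ with $y=\pm2k/m$, and put $b_y=\Lambda b\Lambda^{-1}=b(\theta-iy)$. Each term of the Dyson series for $\rho_u$ has finite support in $\hat n$, so we may conjugate the series term by term. This shows that $\chi_u=\Lambda\rho_u\Lambda$ is a positive trace-class operator, which evolves with the bounded function $b_y$ in place of $b$. Explicitly, the dissipative part of its equation is
\[
e^{i\pi\hat n}b_y\,\chi_u\,\bar b_y\,e^{-i\pi\hat n}-\tfrac12\big(b_y^2\chi_u+\chi_u\bar b_y^{\,2}\big).
\]
Taking the trace gives
\[
\frac d{du}\mathrm{tr}\,\chi_u=\mathrm{tr}\big[\chi_u(|b_y|^2-\mathrm{Re}\,b_y^2)\big]=2\,\mathrm{tr}\big[\chi_u(\mathrm{Im}\,b_y)^2\big].
\]
Now $\mathrm{Im}\,b_y=\sum_jb_j\sin(j\theta)\sinh(jy)$, so $|\mathrm{Im}\,b_y|\le k\sinh(k|y|)\le2k^2|y|$. The growth rate of $\mathrm{tr}\,\chi_u$ is thus at most $8k^4y^2=p/2$. Also $\mathrm{tr}\,\chi_0\le e^{2k}$, while $\Lambda^2\ge e^{3k}$ where $\pm\hat n>3m/4$. Averaging over $u$ and adding the two signs, we find for all $t$
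\begin{equation}\label{eq:tail}
\Pr(|\hat n|>3m/4)\le4e^{-k}\le4m^{-80}.
\end{equation}

\textit{Step 3: truncation.} Attach a classical tick counter to both models, and regard both as acting on the whole of $L^2$. Both evolutions contract the trace norm. Their generators differ by a map of norm at most $4k^2$. If $Q$ projects onto $|\hat n|\le3m/4$, this map vanishes on every operator $Q\rho Q$, because $2k\le m/4$.

The gentle measurement lemma \cite{ON} states that $\|\rho-Q\rho Q\|_1\le2(\mathrm{tr}[(1-Q)\rho])^{1/2}$ for every state $\rho$. By \eqref{eq:tail}, this is at most $4m^{-40}$ along the untruncated evolution. Duhamel's formula then bounds the trace-norm distance between the two evolved states by $16k^2t\,m^{-40}\le t\,m^{-39}$. So, for each fixed $t$, the two tick counts can be coupled to agree except with probability $t\,m^{-39}$.

\textit{Step 4: the count follows the angle.} In the untruncated model, the joint density $g_N(\theta)$ of the count and the angle obeys the closed equation
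\[
\partial_tg_N=-\partial_\theta g_N-b^2g_N+(b^2g_{N-1})(\theta+\pi)+p\,(|\varphi|^2*g_N-g_N).
\]
It therefore describes a classical process. Lifted to the real line, the angle is
\begin{equation}\label{eq:lift}
\theta_t=-\pi/2+t+W_t-\pi N_t .
\end{equation}
Here ticks occur at rate $b(\theta_t)^2$, and $W_t$ is a sum of independent copies of $\delta$, one at time $0$ and one at each refresh. By \eqref{eq:kick}, $\mathbb E\,W_t^2\le C(1+pt)/m^2$.

Let $h=k^{-1/2}/2$ and $I=[-2h,2h]$. On $I$ we have $b^2\ge k^2(1-\theta^2/8)^{4k}\ge k^2/2$. Consider the following events up to time $t$.
\begin{itemize}
\item[(i)] Some copy of $\delta$ exceeds $m^{-1/2}$ in modulus, or some interval $[j,j+1]$ with integer $j$ contains more than $20$ refreshes. The probability is at most $C(1+t)(m^{-39}+p^{21})$.
\item[(ii)] A tick occurs while the angle is outside $[-\pi/3,\pi/3]$ modulo $2\pi$. The probability is at most $tk^2(3/4)^{2k}\le tk^2m^{-46}$.
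\item[(iii)] During some interval $[jh,(j+1)h]$ the lifted angle stays in $I$ and no tick occurs. The probability is at most $(t/h)\exp(-k^{3/2}/4)$.
\end{itemize}
Their union has probability at most $C(1+t)m^{-39}$. Suppose that none of them occurs. We claim that the lifted angle stays in $[-3\pi/2,2h]$ up to time $t$.

By (i), the displacements at the refreshes in any unit of time total at most $\eta=40m^{-1/2}$ in modulus. Consider a stretch between ticks that starts in $[-4\pi/3,-1]$, as the first one does. The angle cannot fall below $-4\pi/3-\eta>-3\pi/2$. When it first reaches or passes $-3h/2$, it overshoots by at most $\eta$. Until the next tick it then stays in $I$, for at least a further time $2h$. By (iii), the stretch ends within that time, either by a tick or at time $t$. By (ii), a tick ending the stretch occurs in $[-\pi/3,2h]$. The next stretch therefore starts in $[-4\pi/3,-1]$ again, and the claim follows by induction.

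From \eqref{eq:lift} we now obtain $|\pi N_t-t|\le|W_t|+\pi$. By Step 3, the same inequality holds for the finite clock, outside an event of probability $C(1+t)m^{-39}$. Its conditional tick rate never exceeds $\|J\|^2\le k^2$. So $N_t$ is dominated by a Poisson variable of mean $k^2t$, and $\mathbb E(\pi N_t-t)^4\le Ck^8(1+t)^4$. The Cauchy--Schwarz inequality on the exceptional event yields
\begin{equation}\label{eq:msq}
\mathbb E(\pi N_t-t)^2\le C(1+pt/m^2)+Ck^4(1+t)^{5/2}m^{-39/2}.
\end{equation}

\textit{Step 5: the long run.} Restore the restarts. They divide the evolution into independent, identically distributed cycles, with exponential length $\tau$ of mean $m^4$ and with $N_\tau$ ticks. Both variables have finite second moments. The theorem on cumulative processes \cite{Smith} then states that the total count has mean $(\nu+o(1))t$ and variance $(D+o(1))t$, where
\[
\nu=\frac{\mathbb E\,N_\tau}{\mathbb E\,\tau},\qquad D=\frac{\mathbb E(N_\tau-\nu\tau)^2}{\mathbb E\,\tau}.
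\]
Put $Z=N_\tau-\tau/\pi$. Averaging \eqref{eq:msq} over $\tau$ gives
\[
\mathbb E\,Z^2\le C\big(1+pm^2+k^4m^{-19/2}\big)\le Ck^6 .
\]
Hence $\nu=1/\pi+q\,\mathbb E\,Z\to1/\pi$. Moreover $N_\tau-\nu\tau=Z-q\tau\,\mathbb E\,Z$ and $\mathbb E(q\tau)^2=2$, so $D\le Cq\,\mathbb E\,Z^2\le Ck^6/m^4$. Therefore $R_\infty=\nu/D\ge m^4/(Ck^6)$.
\end{proof}

\section{Conclusion}

The agreement between proper Time and the Time of a finite Markovian quantum clock has a definite limit. No clock with $d$ levels can produce an interval with relative uncertainty below $1/(2d-1)$, and this value is reached up to a factor $1+O(\ln^2d/d)$. The long-run reading does not obey the same limit, since correlations between ticks improve it by almost a further factor $d^2$.

Several questions are not answered by these results. Is the term $\ln^2d$ in \eqref{eq:main} necessary, and what is $R_d$ exactly for finite $d>1$? We have proved no upper bound on $R_\infty$ for general clocks: is the fourth power optimal, and can the logarithms be removed? Finally, what replaces these limits when the gravitational field changes along the worldline, so that spacetime itself supplies a reference for Time?

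\end{document}
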